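\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\e}{\varepsilon}
\newcommand{\s}{\sigma}
\newcommand{\ii}{{\rm i}}
\newcommand{\pa}{\partial}
\newcommand{\jap}[1]{\langle #1\rangle}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Quadratic lifespan for DNLS: a short proof]{A short proof of the quadratic lifespan
for derivative Schr\"odinger equations on flat tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Feola and Montalto proved that, on any flat torus and for almost every mass, small solutions of
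Schr\"odinger equations with a quadratic Hamiltonian nonlinearity containing one derivative live for a time
of order $\e^{-2}$, where $\e$ bounds a fixed Sobolev norm of the datum. They also proved that all higher Sobolev
norms stay bounded over that time. We give a short, self-contained proof of this theorem.

The idea is to change the weight that defines the Sobolev norm. By taking a maximum over rational subspaces, as in Graf's
construction in $N$-body scattering, we obtain an equivalent weight whose increments cancel
the small divisors and gain two derivatives. One cubic correction of the energy then closes the estimates.
The proof needs no para-differential calculus, no change of variables and no cluster decomposition.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
This note is about the derivative Schr\"odinger equation
\begin{equation}\label{main}
\pa_t u=\ii\big(\Delta_g u-mu-Q(u)\big)\,,\qquad x\in\T^d:=(\R/2\pi\Z)^d\,,\quad d\geq1\,,
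\end{equation}
with mass $m>0$. The flat metric is given by a symmetric positive definite matrix $G$, so that
$\Lambda:=-\Delta_g+m$ is the Fourier multiplier with symbol
\begin{equation}\label{Lambda}
\Lambda(\xi):=G\xi\cdot\xi+m\,,\qquad \xi\in\Z^d\,.
\end{equation}
The nonlinearity is Hamiltonian:
\begin{equation}\label{defQ}
Q(u):=(\pa_{\bar y_0}f)(u,\nabla u)-\sum_{j=1}^d\pa_{x_j}\big[(\pa_{\bar y_j}f)(u,\nabla u)\big]\,.
\end{equation}
Here $f:\C^{d+1}\to\R$ is a homogeneous cubic polynomial in $y_0,\dots,y_d$ and their conjugates,
$\pa_{y_j},\pa_{\bar y_j}$ are the Wirtinger derivatives, and
\begin{equation}\label{hypf}
\pa_{y_i}\pa_{\bar y_j}f=\pa_{\bar y_i}\pa_{\bar y_j}f=0\,,\qquad 1\leq i,j\leq d\,.
\end{equation}
We give a new proof of the following theorem of Feola and Montalto \cite[Theorem 1.1]{FM}.

\begin{theorem}\label{thm:main}
Fix $G$ and $f$ as above. For almost every $m>0$ and for every
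\begin{equation}\label{rho}
\rho>(2d+3)(d+1)^2+\tfrac d2+1
\end{equation}
there is $\mathtt c\in(0,1]$ with the following property. Let $0<\e\leq\mathtt c$, $T:=\mathtt c\,\e^{-2}$ and
$\|u_0\|_{H^\rho}\leq\e$. Then \eqref{main} has a unique solution $u\in C^0([-T,T];H^\rho(\T^d;\C))$
with $u(0)=u_0$, and
\begin{equation}\label{low}
\|u(t)\|_{H^\rho}\lesssim_\rho\e\,,\qquad |t|\leq T\,.
\end{equation}
If $u_0$ also belongs to $H^s$ for some real $s\geq\rho$, whatever the size of $\|u_0\|_{H^s}$, then
$u\in C^0([-T,T];H^s(\T^d;\C))$ and
\begin{equation}\label{high}
\|u(t)\|_{H^s}\lesssim_s\|u_0\|_{H^s}\,,\qquad |t|\leq T\,.
\end{equation}
\end{theorem}

\noindent
We add two comments on the statement and its proof.

As in \cite{FM}, the matrix $G$ is arbitrary, and neither the smallness threshold nor the time $T$ depends on $s$.
The explicit range \eqref{rho} is a by-product of the proof, and we have not tried to optimize it.

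The argument in \cite{FM} paralinearizes the equation, diagonalizes it by one iteration and puts the diagonal
part in normal form by a second iteration. It then performs a Birkhoff step on the smoothing remainder.
It takes the boundedness of the normal form flow from \cite{BLM1}, which in turn rests on the structure theorem of
\cite{BLM2}, and it takes local existence from \cite{FI}. None of these steps or results is used below.
The geometry of the resonances is contained in Lemma \ref{lem:graf}, which is proved from scratch,
and the solution is obtained directly from Galerkin approximations.

\vspace{0.5em}
\noindent
{\bf Related literature.}
We restrict ourselves to the works closest to ours and to those whose ideas we borrow.

\vspace{0.2em}
\noindent
\emph{Normal forms and modified energies.}
The removal of quadratic terms by a normal form goes back, for dispersive equations, to Shatah \cite{Sh}.
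We correct the energy instead of the unknown, as in Colliander--Keel--Staffilani--Takaoka--Tao \cite{CKSTT}
and Hunter--Ifrim--Tataru--Wong \cite{HITW}. For quasi-linear equations on tori with small divisors
we refer to Ionescu--Pusateri \cite{IP} and Feola--Gr\'ebert--Iandoli \cite{FGI}.

\vspace{0.2em}
\noindent
\emph{Resonant clusters on flat tori.}
Bourgain \cite{Bou} controlled Sobolev norms for linear equations by splitting $\Z^d$ into well separated clusters.
Berti--Maspero \cite{BM} extended this to all flat tori, and Bambusi--Langella--Montalto \cite{BLM1,BLM2}
built related blocks for unbounded perturbations. Bambusi--Feola--Montalto \cite{BFM} and Bernier--Camps \cite{BC}
use clusters to prove long time stability for semilinear equations. Recently Feola--Montalto--Murgante \cite{FMM}
reached the time $\e^{-2}$ for gravity-capillary water waves on $\T^2$, by combining blocks of this type with
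para-differential reductions and a modified energy. The principle that the norm should not
distinguish between resonant modes comes from these works. Our inequality \eqref{key} below is a quantitative
form of it, precise enough to absorb the derivative in $Q$.

\vspace{0.2em}
\noindent
\emph{Graf's function.}
Formula \eqref{defmu} has the form of the convex function attached to Graf's partition in $N$-body scattering;
see \cite{Graf} and \cite[Chapter 5]{DG}. Thresholds that increase with the dimension of the resonance
also appear in Nekhoroshev's work \cite{Nek} and in \cite{BLM2}. Our contribution is to apply Graf's formula to the
resonant hyperplanes of the torus and to deduce \eqref{key}. We do not know of an earlier use of it for this purpose.

\vspace{0.5em}
\noindent
{\bf Plan of the paper and outline of the proof.}
Section \ref{sec:setting} writes the equation in Fourier variables. The time derivative of a weighted norm
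$\sum w(\xi)|u_\xi|^2$ is a cubic expression whose coefficients carry the factor $\sum_{j}\s_jw(\xi_j)$,
where $\s_j=\pm1$ and $\s_1\xi_1+\s_2\xi_2+\s_3\xi_3=0$. To remove it one has to divide by $\sum_j\s_j\Lambda(\xi_j)$.
The lower bound available for this divisor is a negative power of the \emph{largest} frequency (Appendix \ref{sec:nonres}),
so the usual weight $\jap\xi^{2s}$ leads to a loss of derivatives.

In Section \ref{sec:weight} we construct a weight $w(\xi)\sim\jap\xi^{2s}$ such that
\begin{equation}\label{key}
\Big|\sum_{j=1}^3\s_jw(\xi_j)\Big|\lesssim_s
\big(\max_j\jap{\xi_j}\big)^{2s-2}\big(\min_j\jap{\xi_j}\big)^{M}\,\Big|\sum_{j=1}^3\s_j\Lambda(\xi_j)\Big|\,,
\end{equation}
with $M$ depending only on $d$. What remains is a count of derivatives, done in Section \ref{sec:BNF}.
The nonlinearity costs one derivative, so the cubic correction has order $2s-1$. Its time derivative
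costs one more, so the quartic error has order $2s$ and is bounded by $\|u\|_{H^\rho}^2\|u\|_{H^s}^2$.
Section \ref{sec:end} deduces the theorem.

\section{Functional setting}\label{sec:setting}
On $\R^d$ we use the scalar product $(\xi;k):=G\xi\cdot k$. Unless otherwise stated, the length $|\xi|$,
distances and orthogonality refer to it. Thus $\Lambda(\xi)=|\xi|^2+m$. We set $\jap\xi:=(1+|\xi|^2)^{1/2}$ and
\[
u(x)=\sum_{\xi\in\Z^d}u_\xi e^{\ii\xi\cdot x}\,,\qquad
\|u\|_s^2:=\sum_{\xi\in\Z^d}\jap\xi^{2s}|u_\xi|^2\,,
\]
which is equivalent to the usual norm of $H^s=H^s(\T^d;\C)$.

\vspace{0.2em}
\noindent
{\bf Notation.}
We fix
\begin{equation}\label{param}
\tau:=2d+1\,,\qquad \nu:=(d+1)^2\,,\qquad M:=\nu(\tau+2)\,,
\end{equation}
so that \eqref{rho} reads $\rho-1>M+d/2$. The constants implicit in $\lesssim$ and $\sim$ may depend on $d,G,f,m,\rho$.
Dependence on $s$ is shown by a subscript.

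\subsection{The nonlinearity}
Since $f$ is real, \eqref{hypf} says that it is affine in the gradient:
\[
f(u,\nabla u)=f_0(u)+\sum_{j=1}^d\big(f_j(u)\,\pa_{x_j}u+\overline{f_j(u)}\,\pa_{x_j}\bar u\big)\,,
\]
where $f_0$ is cubic and $f_1,\dots,f_d$ are quadratic in $(u,\bar u)$. In \eqref{defQ} the terms containing
$\nabla\bar u$ cancel, and \eqref{main} becomes
\begin{equation}\label{transport}
\pa_tu=-\ii\Lambda u+X(u)\,,\qquad X(u):=-\ii Q(u)=a(u)\cdot\nabla u+q(u)\,.
\end{equation}
Here $a_j:=2\,{\rm Im}\,\pa_{\bar u}f_j$ is real valued and $\R$-linear in $u$, and $q:=-\ii\pa_{\bar u}f_0$ is quadratic.
The standard product estimate $\|uv\|_s\lesssim_s\|u\|_s\|v\|_d+\|u\|_d\|v\|_s$ gives
\begin{equation}\label{tame}
\|X(u)\|_{s-1}\lesssim_s\|u\|_\rho\|u\|_s\,,\qquad s\geq\rho\,.
\end{equation}

\subsection{Three wave interactions}
Let $\mathcal I$ be the set of triples $J=(\s_j,\xi_j)_{j=1,2,3}$ with $\s_j\in\{\pm1\}$, $\xi_j\in\Z^d$ and
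$\sum_j\s_j\xi_j=0$. For $J\in\mathcal I$ and $w:\Z^d\to\R$ we write
\[
w[J]:=\sum_{j=1}^3\s_jw(\xi_j)\,,\qquad \jap J_+:=\max_j\jap{\xi_j}\,,\qquad \jap J_-:=\min_j\jap{\xi_j}\,.
\]
The two largest frequencies in $J$ have lengths within a factor $2$ of each other.
From now on $m$ belongs to the set of full measure given by Lemma \ref{lem:nonres}, so that
\begin{equation}\label{divisor}
|\Lambda[J]|\gtrsim\jap J_+^{-\tau}\,,\qquad J\in\mathcal I\,.
\end{equation}
Put $u_\xi^+:=u_\xi$, $u_\xi^-:=\overline{u_\xi}$ and $u_J:=u_{\xi_1}^{\s_1}u_{\xi_2}^{\s_2}u_{\xi_3}^{\s_3}$.
Each monomial of $f$ contains at most one derivative. Hence
\begin{equation}\label{defP}
P(u):=\frac1{(2\pi)^d}\int_{\T^d}f(u,\nabla u)\,dx=\sum_{J\in\mathcal I}c_Ju_J\,,\qquad |c_J|\lesssim\jap J_+\,,
\end{equation}
and we take $c_J$ symmetric in the three entries of $J$. By \eqref{defQ} and the reality of $P$,
\begin{equation}\label{ham}
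X(u)_\xi=-\ii\,\frac{\pa P}{\pa u^-_\xi}\,,\qquad \overline{X(u)_\xi}=\ii\,\frac{\pa P}{\pa u^+_\xi}\,.
\end{equation}

\section{A weight adapted to the resonances}\label{sec:weight}
We first work at one scale $N$. We modify $|\xi|^2$ so that it is constant along the short lattice directions that are
almost orthogonal to $\xi$.

\begin{lemma}{\bf (One scale).}\label{lem:graf}
There is $N_0\geq1$ such that for every $N\geq N_0$ there is a function $\mu_N:\Z^d\to\R$ with
\begin{equation}\label{musize}
|\xi|^2\leq\mu_N(\xi)\leq|\xi|^2+N^2
\end{equation}
and, for all $\xi,k\in\Z^d$ with $|k|^\nu\leq N$ and for both signs,
\begin{equation}\label{mulip}
|\mu_N(\xi+k)-\mu_N(\xi)|\leq2\,|\Lambda(\xi+k)-\Lambda(\xi)\pm\Lambda(k)|\,.
\end{equation}
\end{lemma}

\begin{proof}
Let $K:=N^{1/\nu}$. Let $\mathcal V$ be the finite family of subspaces of $\R^d$ spanned by vectors of $\Z^d$ of
length at most $K$, including $\{0\}$. We choose $N_0$ so large that $K\geq10$, $K^2\geq m$ and
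\begin{equation}\label{sep}
\dist(k,V)\geq K^{-d}\,,\qquad V\in\mathcal V\,,\quad k\in\Z^d\setminus V\,.
\end{equation}
To see that \eqref{sep} can be achieved, take a basis $k_1,\dots,k_j$ of $V$ made of integer vectors of length at most $K$;
here $j\leq d-1$. For the standard Euclidean structure, the squared distance from $k$ to $V$ is the Gram
determinant of $k_1,\dots,k_j,k$ divided by that of $k_1,\dots,k_j$. The former is a positive integer, and the latter is
$\lesssim K^{2j}$. The two norms are equivalent, so $\dist(k,V)\gtrsim K^{1-d}$, which gives \eqref{sep} for large $K$.

Set $r_j:=K^{1+j(d+2)}$ for $0\leq j\leq d$, so that $r_0=K$ and $r_d=N$. Define
\begin{equation}\label{defmu}
\mu_N(\xi):=\max_{V\in\mathcal V}\big\{\dist(\xi,V)^2+r_{\dim V}^2\big\}\,.
\end{equation}
The upper bound in \eqref{musize} is clear, and the lower bound follows by taking $V=\{0\}$.

Let $\phi:=\Lambda(\xi+k)-\Lambda(\xi)\pm\Lambda(k)$. The substitution $(\xi,k,\pm)\mapsto(\xi+k,-k,\mp)$
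turns $\phi$ into $-\phi$, so it is enough to show that $\mu_N(\xi)-\mu_N(\xi+k)\leq2|\phi|$.
Let $V$ attain the maximum at $\xi$, let $j:=\dim V$, and write $\xi=p+v$ with $p\perp V$ and $v\in V$.
Then $\mu_N(\xi)=|p|^2+r_j^2$. Since $\dist(\xi+k,V)^2\geq|p|^2+2(p;k)$, using the same $V$ at $\xi+k$ gives
\[
\mu_N(\xi)-\mu_N(\xi+k)\leq2|(p;k)|\,.
\]
It remains to prove that $|(p;k)|\leq|\phi|$. If $k\in V$, then $(p;k)=0$ and we are done.

If $k\notin V$, we compare $V$ with two competitors in \eqref{defmu}. The subspace $\{0\}$ gives $|v|\leq r_j$.
The subspace $V+\R k$ belongs to $\mathcal V$ and gives
\[
|p|^2-\frac{(p;k)^2}{\dist(k,V)^2}+r_{j+1}^2\leq|p|^2+r_j^2\,.
\]
By \eqref{sep} it follows that
\[
|(p;k)|\geq\tfrac12K^{-d}r_{j+1}=\tfrac12K^2r_j\geq5Kr_j\,.
\]
On the other hand,
\[
|\phi-2(p;k)|=\big|2(v;k)+|k|^2\pm(|k|^2+m)\big|\leq2Kr_j+3K^2\leq5Kr_j\,.
\]
Therefore $|\phi|\geq|(p;k)|$.
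\end{proof}

We now sum over dyadic scales and obtain \eqref{key}.

\begin{proposition}{\bf (The weight).}\label{prop:weight}
For every $s\geq\rho$ there is $w:\Z^d\to(0,\infty)$ such that $w(\xi)\sim_s\jap\xi^{2s}$ and
\begin{equation}\label{keyJ}
|w[J]|\lesssim_s\jap J_+^{2s-2}\jap J_-^{M}\,|\Lambda[J]|\,,\qquad J\in\mathcal I\,.
\end{equation}
\end{proposition}

\begin{proof}
Take a $1$-Lipschitz function $\chi:\R\to[0,1]$ equal to $1$ on $[4,17]$ and to $0$ outside $[2,25]$, and set
\[
w(\xi):=1+\sum_{N=N_0,\,2N_0,\,4N_0,\dots}N^{2s}\chi\big(N^{-2}\mu_N(\xi)\big)\,.
\]
By \eqref{musize}, the term of index $N$ vanishes unless $N\leq|\xi|\leq5N$, and it equals $N^{2s}$ when
$2N\leq|\xi|\leq4N$. Hence $w(\xi)\sim_s\jap\xi^{2s}$.

To prove \eqref{keyJ}, order $J$ so that $|\xi_1|\geq|\xi_2|\geq|\xi_3|$, and let $R:=\jap{\xi_1}$.
We always have $|w[J]|\lesssim_sR^{2s}$.

\vspace{0.2em}
\noindent
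\emph{Case 1: $\s_1=\s_2$.} Then $|\Lambda[J]|\geq\Lambda(\xi_1)\gtrsim R^2$, and \eqref{keyJ} follows.

\vspace{0.2em}
\noindent
\emph{Case 2: $|\xi_1|\leq10|\xi_3|^\nu$.} Then $R^{\tau+2}\lesssim\jap{\xi_3}^M$, and \eqref{divisor} gives
\[
R^{2s}\lesssim R^{2s+\tau}|\Lambda[J]|\lesssim R^{2s-2}\jap{\xi_3}^M|\Lambda[J]|\,.
\]

\vspace{0.2em}
\noindent
\emph{Case 3: $\s_1=-\s_2$ and $|\xi_1|>10|\xi_3|^\nu$.} Now $k:=\xi_1-\xi_2=\pm\xi_3$, and
\[
|w[J]|\leq|w(\xi_1)-w(\xi_2)|+w(\xi_3)\,,\qquad
|\Lambda[J]|=|\Lambda(\xi_2+k)-\Lambda(\xi_2)+\s_1\s_3\Lambda(k)|\,.
\]
Since $|\xi_2|\geq|\xi_1|/2$, only the scales $|\xi_1|/10\leq N\leq|\xi_1|$ contribute to $w(\xi_1)$ or $w(\xi_2)$.
There are at most four of them, and each satisfies $|k|^\nu\leq N$. So \eqref{mulip} yields
\[
|w(\xi_1)-w(\xi_2)|\leq8R^{2s-2}|\Lambda[J]|\,.
\]
Finally, $2s\geq\tau+2$ and \eqref{divisor} give
\[
w(\xi_3)\lesssim_sR^{2s-2-\tau}\jap{\xi_3}^{\tau+2}\lesssim R^{2s-2}\jap{\xi_3}^{M}|\Lambda[J]|\,.\qedhere
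\]
\end{proof}

\section{The normal form step}\label{sec:BNF}
Let $\Pi_n$ be the projection onto the Fourier modes $|\xi|\leq n$. We work with the ordinary differential equations
\begin{equation}\label{galerkin}
\pa_tu=-\ii\Lambda u+\Pi_nX(u)\,,\qquad u=\Pi_nu\,,
\end{equation}
so that all the sums we differentiate are finite. No constant below depends on $n$.

Fix $s\geq\rho$ and let $w$ be the weight of Proposition \ref{prop:weight}. We define
\begin{gather*}
|u|_s^2:=\sum_{\xi\in\Z^d}w(\xi)|u_\xi|^2\,,\qquad
B_s(u,v,z):={\rm Re}\sum_{J\in\mathcal I}c_J\frac{w[J]}{\Lambda[J]}\,
u_{\xi_1}^{\s_1}v_{\xi_2}^{\s_2}z_{\xi_3}^{\s_3}\,,\\
E_s(u):=|u|_s^2+B_s(u,u,u)\,.
\end{gather*}
Thus $|\cdot|_s$ is a Hilbert norm equivalent to $\|\cdot\|_s$, and $B_s$ is symmetric and $\R$-trilinear.

\begin{proposition}{\bf (Modified energy).}\label{prop:energy}
The form $B_s$ is bounded on $H^{s-1/2}$, and
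\begin{equation}\label{cubic}
|B_s(u,u,u)|\lesssim_s\|u\|_\rho\|u\|_{s-1/2}^2\,.
\end{equation}
Every solution of \eqref{galerkin} satisfies
\begin{equation}\label{quartic}
\Big|\frac d{dt}E_s(u)\Big|\lesssim_s\|u\|_\rho^2\|u\|_s^2\,.
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{defP} and \eqref{keyJ}, the coefficients of $B_s$ are $\lesssim_s\jap J_+^{2s-1}\jap J_-^M$ in modulus.
Consider the part of the sum in which $\xi_3$ is the smallest frequency, so that
$\jap{\xi_1}\sim\jap{\xi_2}\sim\jap J_+$. Let $\alpha,\beta\geq0$ with $\alpha+\beta=2s-1$.
By the Cauchy--Schwarz inequality for fixed $\xi_3$, and since $\rho-1>M+d/2$, this part is
\[
\lesssim_s\|u\|_\alpha\|v\|_\beta\sum_{\xi\in\Z^d}\jap\xi^M|z_\xi|\lesssim\|u\|_\alpha\|v\|_\beta\|z\|_{\rho-1}\,.
\]
The other two parts obey the same bound with the arguments permuted.
The choice $\alpha=\beta=s-1/2$ proves the boundedness of $B_s$ and \eqref{cubic}.
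The choice $\{\alpha,\beta\}=\{s-1,s\}$ gives
\begin{equation}\label{dB}
|B_s(h,u,u)|\lesssim_s\|h\|_{s-1}\|u\|_s\|u\|_\rho+\|h\|_{\rho-1}\|u\|_s^2\,.
\end{equation}

Now let $u$ solve \eqref{galerkin}. By \eqref{ham}, and because $u_\xi=0$ for $|\xi|>n$,
\[
\frac d{dt}|u|_s^2=\ii\sum_{\xi\in\Z^d}w(\xi)\Big(u_\xi^+\frac{\pa P}{\pa u_\xi^+}-u_\xi^-\frac{\pa P}{\pa u_\xi^-}\Big)
=\ii\sum_{J\in\mathcal I}c_J\,w[J]\,u_J\,.
\]
In particular the last expression is real. The linear part of \eqref{galerkin} contributes $-\ii\Lambda[J]u_J$
to the derivative of $u_J$. Hence its contribution to $\frac d{dt}B_s(u,u,u)$ cancels the expression above, and
\[
\frac d{dt}E_s(u)=3B_s\big(\Pi_nX(u),u,u\big)\,.
\]
Then \eqref{quartic} follows from \eqref{dB} and from \eqref{tame}, used with the indices $s$ and $\rho$.
\end{proof}

\section{Energy estimates and proof of Theorem \ref{thm:main}}\label{sec:end}
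What is left is a bootstrap and the classical compactness argument for symmetric hyperbolic systems
(compare \cite[Chapter 2]{Maj}). We give the details.
Let $u_0\in H^s$ with $s\geq\rho$ and $\delta:=\|u_0\|_\rho\leq\e$.
Let $u^n$ solve \eqref{galerkin} with $u^n(0)=\Pi_nu_0$. If $\delta=0$ then $u^n=0$, so in the next two steps we may assume $\delta>0$.

\vspace{0.3em}
\noindent
{\sc The low norm.}
Set $y(t):=\sup_{|t'|\leq t}\|u^n(t')\|_\rho$. By Proposition \ref{prop:energy} with $s=\rho$, there is
$L\geq2$, depending only on $d,G,f,m,\rho$, such that
\[
y(t)^2\leq\tfrac14L^2\big(\delta^2+y(t)^3+t\,y(t)^4\big)
\]
as long as $u^n$ exists. We choose $\mathtt c:=L^{-4}$ and $T:=\mathtt c\,\e^{-2}$. Until the last step we only assume
$\e\leq L^{-3}$. If $t\leq T$ and $y(t)\leq L\delta$, then each of the three terms in the bracket is at most $\delta^2$, and so
$y(t)<L\delta$. Since $y$ is continuous and $y(0)\leq\delta$, the solution $u^n$ exists on $[-T,T]$ and
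\begin{equation}\label{lown}
\|u^n(t)\|_\rho\leq L\delta\leq L\e\leq1\,,\qquad |t|\leq T\,.
\end{equation}

\vspace{0.3em}
\noindent
{\sc The high norms.}
Proposition \ref{prop:energy} and \eqref{lown} give, for $|t|\leq T$,
\[
\|u^n(t)\|_s^2\lesssim_s\|u_0\|_s^2+\|u^n(t)\|_{s-1/2}^2+\e^2\Big|\int_0^t\|u^n(t')\|_s^2\,dt'\Big|\,.
\]
For every $\eta>0$ we have $\|v\|_{s-1/2}^2\leq\eta\|v\|_s^2+C_{s,\eta}\|v\|_0^2$, while
$\|u^n(t)\|_0\leq L\delta\leq L\|u_0\|_s$. Taking $\eta$ small, we can therefore drop the middle term, with no
further condition on $\e$. Since $\e^2T\leq1$, Gronwall's inequality yields
\begin{equation}\label{highn}
\|u^n(t)\|_s\lesssim_s\|u_0\|_s\,,\qquad |t|\leq T\,.
\end{equation}
Inserting this in \eqref{quartic}, we also get
\begin{equation}\label{Elip}
E_s(u^n(t))\leq E_s(\Pi_nu_0)+C_s\|u_0\|_s^2\,|t|\,,\qquad |t|\leq T\,.
\end{equation}

\vspace{0.3em}
\noindent
{\sc Existence and uniqueness.}
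By \eqref{highn} and \eqref{tame}, $u^n$ is bounded in $L^\infty([-T,T];H^s)$ and $\pa_tu^n$ is bounded in
$L^\infty([-T,T];H^{s-2})$. By the Arzel\`a--Ascoli theorem and interpolation, a subsequence converges in
$C^0([-T,T];H^{s-1/2})$. The limit $u$ solves \eqref{transport} with $u(0)=u_0$. By weak lower semicontinuity of the norms,
it satisfies \eqref{lown} and \eqref{highn} for every $|t|\leq T$. These are the bounds \eqref{low} and \eqref{high}.

Let $u,v$ be two solutions that are bounded in $H^\rho$ on a time interval. By \eqref{transport}, $h:=u-v$ solves
\[
\pa_th=-\ii\Lambda h+a(u)\cdot\nabla h+a(h)\cdot\nabla v+q(u)-q(v)\,.
\]
Since $a(u)$ is real, an integration by parts gives
$\big|\frac d{dt}\|h\|_0^2\big|\lesssim(\|u\|_\rho+\|v\|_\rho)\|h\|_0^2$.
So $u$ and $v$ coincide if they agree at one time. In particular, the solution constructed above does not depend on $s$.

\vspace{0.3em}
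\noindent
{\sc Continuity in time.}
The solution is bounded in $H^s$ and continuous in $H^{s-1/2}$, hence weakly continuous in $H^s$.
Since $B_s$ is continuous on $H^{s-1/2}$, we can pass to the limit in \eqref{Elip} and obtain
\[
|u(t)|_s^2+B_s(u(t),u(t),u(t))\leq|u_0|_s^2+B_s(u_0,u_0,u_0)+C_s\|u_0\|_s^2\,|t|\,.
\]
For the same reason, this implies $\limsup_{t\to0}|u(t)|_s\leq|u_0|_s$. Together with weak continuity, it shows that
$u(t)\to u_0$ in $H^s$ as $t\to0$.

Finally, let $\e\leq\mathtt c$ and $t_0\in[-T,T]$. Then $u(t_0)\in H^s$ and $\|u(t_0)\|_\rho\leq L\e\leq L^{-3}$,
so all of the above applies to the datum $u(t_0)$. By uniqueness the resulting solution agrees with $u$ near $t_0$,
and therefore $u$ is continuous in $H^s$ at $t_0$. This proves Theorem \ref{thm:main}.\qed

\appendix
\section{Non-resonance conditions}\label{sec:nonres}
The genericity of the mass is used only through the following standard bound (compare \cite[Appendix A]{FM}).

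\begin{lemma}\label{lem:nonres}
For almost every $m>0$ there is $\gamma>0$ such that $|\Lambda[J]|\geq\gamma\jap J_+^{-\tau}$ for all $J\in\mathcal I$,
where $\tau=2d+1$.
\end{lemma}

\begin{proof}
As a function of $m$, $\Lambda[J]$ is affine with slope $\s_1+\s_2+\s_3\in\{\pm1,\pm3\}$.
So, for given $J$ and $\gamma$, the inequality fails on a set of measure at most $2\gamma\jap J_+^{-\tau}$.
A triple $J$ is determined by its signs and by $(\xi_1,\xi_2)\in\Z^{2d}$, and $\tau>2d$. Hence
$\sum_J\jap J_+^{-\tau}<\infty$. The exceptional masses thus lie in a set of measure $O(\gamma)$
for every $\gamma>0$, so they form a null set.
\end{proof}

\end{document}
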